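\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kr}{\operatorname{cr}}
\newcommand{\claim}[2]{\par\medskip\noindent\hangindent=30pt
  \makebox[30pt][l]{\rm(#1)}{\sl #2}\par\medskip}

\title{\bf Wheels in Large Triangulations and Crossing-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez-V\'elez, Salazar and Thomas proved that, for fixed $k$ and $r$,
only finitely many $k$-crossing-critical simple graphs have average degree at
least $6-r/n$, where $n$ is the number of vertices. We give a short elementary
proof, with an explicit bound on $n$. It consists of a breadth-first search and
one redrawing lemma, which rests on the fact that an uncrossed wheel determines
the cyclic order of its spokes. The same search proves, in a few more lines,
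their theorem on nested cycles in large triangulations.
\end{abstract}

\section{Introduction}

Throughout, {\em graphs} are finite and simple. We write $\kr(G)$ for the
{\em crossing number} of $G$, the fewest crossings with which $G$ can be drawn
in the plane. If $\kr(G)\ge k$, but the deletion of any one edge brings the
crossing number below $k$, then $G$ is called $k$-{\em crossing-critical}.
For fixed $k$ these graphs have bounded path-width~\cite{H} and contain no
subdivision of a large $K_{2,p}$~\cite{HS}. Dvo\v{r}\'ak, Hlin\v{e}n\'y and
Mohar~\cite{DHM} describe their general structure.

The study of their degrees began with Richter and Thomassen~\cite{RT}, who
showed that only finitely many of them are $6$-regular. One then asks which
average degrees can be shared by infinitely many $k$-crossing-critical graphs,
for some $k$. Successive constructions of Salazar~\cite{S}, Pinontoan and
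Richter~\cite{PR} and Bokal~\cite{B} realize every rational number strictly
between three and six. The value six was ruled out by Hern\'andez-V\'elez,
Salazar and Thomas~\cite{HST}. Our purpose is to give a simpler proof of their
result.

\begin{theorem}\label{thm:main}
Let $k\ge1$. Up to isomorphism, only finitely many $k$-crossing-critical graphs
have average degree six or more.
\end{theorem}

\noindent
As in~\cite{HST}, average degree at least $6-r/n$ is enough, where $r$ is any
constant and $n$ is the number of vertices. This stronger form is
Theorem~\ref{thm:main2}.

The original proof goes through a second theorem. An $s$-{\em nest of size} $t$
in a plane graph is a sequence of $t$ edge-disjoint cycles, each lying in the
closed disk bounded by its predecessor, any two of which meet in the same set
of exactly $s$ vertices. The following is proved in~\cite{HST} with a bound that
comes from Ramsey's theorem.

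\begin{theorem}\label{thm:nest}
Let $t\ge1$. A plane triangulation with more than $3(3(2t)^{2t})^{2t}$ vertices
contains a $0$-nest, a $1$-nest or a $2$-nest of size $t$.
\end{theorem}

In~\cite{HST} the nest is found using a special tree-decomposition, a disjoint
paths theorem of Robertson and Seymour, and Ramsey's theorem. The
Richter--Thomassen bound on $\kr(G)$ is then used to obtain a nest in a drawing
of $G$ with no crossings between its cycles. Finally, two lemmas exclude such
nests by an analysis of the bridges of extremally chosen cycles. We know of no
other proof of Theorem~\ref{thm:main}.

The proof below needs none of these tools, and it does not start from a drawing
of $G$. We compare $G$ with a triangulation on the same vertex set. In a drawing
of $G-e$ with fewer than $k$ crossings, all but boundedly many vertices are hubs
of uncrossed wheels, and so have their edges in the same cyclic order as in the
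triangulation, up to reversal. If such vertices enclose $e$, then the enclosed
part can be drawn as in the triangulation, with $e$ restored. We do not use
Theorem~\ref{thm:nest}, but we prove it because it takes only a few lines.

Several ingredients are borrowed. Cutting and pasting along cycles that are
uncrossed in a drawing of $G-e$ is the method of~\cite{H,HST}. In the case of two
exceptional vertices, the choice of $e$ at one of them and the use of Menger's
theorem come from~\cite[Lemma~3.4]{HST}. Routing a minimum cut along the least
crossed of several edge-disjoint paths is a familiar device; see~\cite{B,CGHMW,GC}.
Chuzhoy, Makarychev and Sidiropoulos~\cite{CMS} use a similar wheel argument to
charge changes of cyclic order to crossings. Lemma~\ref{lem:search} is a variant
of the well-known fact that a large $2$-connected graph contains a long cycle or a
subdivision of a large $K_{2,p}$; see~\cite{ADO,OOT}.

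Except when discussing nests, we draw graphs on the sphere, which does not affect
crossing numbers. Drawings are piecewise linear, no edge passes through a vertex,
and each of the finitely many crossings is a proper crossing of exactly two
edges. A {\em triangulation} is a graph with $n\ge4$ vertices, embedded so that
every face is bounded by a triangle. It has $3n-6$ edges, and every planar graph
with at least four vertices is a spanning subgraph of one. Besides basic facts on
plane graphs~\cite[Chapter~4]{D}, we need only the planar form of Menger's theorem.

\claim{M}{Let $H$ be embedded in a closed disk bounded by a cycle $C$ of $H$. Let
$x,y\in V(C)$ be distinct and nonadjacent, with $H-\{x,y\}$ connected. Let
$\lambda$ be the maximum number of edge-disjoint paths in $H-\{x,y\}$ between the
two components of $C-\{x,y\}$. Then there is an arc from $x$ to $y$ through the
interior of the disk that, apart from its ends, meets $H$ only in $\lambda$
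crossings with edges.}

\noindent
(Join the two components by an edge $f$ outside the disk. A minimum cut together
with $f$ is a bond of $(H-\{x,y\})+f$, and so is dual to a cycle. Removing the
dual of $f$ leaves a dual path of length $\lambda$ from the face containing $x$
to the face containing $y$.)

Section~\ref{sec:find} contains two lemmas and the proof of
Theorem~\ref{thm:nest}. Section~\ref{sec:redraw} contains the redrawing lemma and
the proof of Theorem~\ref{thm:main}.

\section{Finding a patch}\label{sec:find}

Let $T$ be a triangulation. The {\em wheel} $W_u$ of a vertex $u$ is the union of
the boundaries of the faces incident with $u$. It consists of the edges at $u$
and a cycle, the {\em rim}, which visits the neighbors of $u$ in their cyclic
order. The {\em tips} of an edge are the third vertices of its two faces. Each
edge lies in exactly four wheels, those of its ends and its tips.

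A nonempty set $A\subseteq V(T)$ is {\em connected} if $T[A]$ is, and $N(A)$
denotes the set of vertices outside $A$ with a neighbor in $A$. The {\em patch}
of a connected set $A$ is the embedded graph $H=\bigcup_{u\in A}W_u$. Its vertex
set is $A\cup N(A)$. It is $2$-connected, because wheels are $2$-connected and
the wheels of adjacent vertices share an edge. The faces of $T$ incident with a
vertex of $A$ are faces of $H$, and we call the other faces of $H$ its
{\em holes}. Each hole is an open disk bounded by a cycle with all its vertices
in $N(A)$.

\begin{lemma}\label{lem:hole}
Let $K$ be a cycle in a triangulation $T$, and let $A$ be the vertex set of a
component of $T-V(K)$. Then the patch of $A$ has exactly one hole, and the
boundary of this hole contains $N(A)$.
\end{lemma}

\begin{proof}
The set $A$ lies in a face $F$ of the $2$-connected graph $T[V(K)]$. Let $C$ be
the cycle bounding $F$; then $N(A)\subseteq V(C)$. Every edge of $T$ inside $F$
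has an end outside $K$. If one of the two faces at this edge has a vertex in $A$,
then that end is in $A$, and so both faces have a vertex in $A$. Since $F$ is
connected, the faces of $T$ with a vertex in $A$ are precisely those in $F$.
Hence the other side of $C$ is the only hole.
\end{proof}

The next lemma tells us where to look for a patch.

\begin{lemma}\label{lem:search}
Let $d,m\ge1$ and $p\ge2$ be integers, let $T$ be a graph with more than
$m(mp^d)^d$ vertices, and let $S$ be a set of at most $m$ of them. Then either
\begin{itemize}
\item[\rm(i)] there are a set $Z$ of at most one vertex and a vertex $v\notin Z$
such that $T-Z$ has no path of length less than $d$ from $v$ to $S$, or
\item[\rm(ii)] some two vertices of $T$ are joined by $p$ internally disjoint
paths.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that neither holds. Note that a rooted forest of depth less than $d$,
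with at most $m$ roots and at most $q\ge2$ children per vertex, has at most
$mq^d$ vertices.

Let $x\in V(T)$. As (i) fails for $Z=\{x\}$, breadth-first search gives a
spanning forest of $T-x$ of depth less than $d$, rooted at $S-\{x\}$. Keep only
the paths that lead from the roots to the neighbors of $x$. If a vertex $y$ still
has $p$ children, then by descending through each of them to a neighbor of $x$ we
obtain $p$ internally disjoint paths from $y$ to $x$. So there is no such $y$,
and $x$ has at most $mp^d$ neighbors.

Thus $T$ has maximum degree at most $mp^d$. As (i) fails for $Z=\emptyset$,
breadth-first search from $S$ in $T$ gives $|V(T)|\le m(mp^d)^d$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nest}]
Apply Lemma~\ref{lem:search} to the triangulation $T$, with $m=3$, $d=p=2t$, and
$S$ the vertex set of the outer triangle. In case (ii), list the paths in cyclic
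order as $P_1,\ldots,P_{2t}$, with $P_1\cup P_{2t}$ bounding the outer face of
their union. The cycles $P_i\cup P_{2t+1-i}$ for $1\le i\le t$ form a $2$-nest.

In case (i), for $1\le i\le 2t$ let $A_i$ be the set of vertices at distance less
than $i$ from $v$ in $T-Z$. This set avoids $S$, so the outer face of its patch
is a hole. Let $C_i$ be the cycle bounding that hole. The patches grow with $i$,
so $C_i$ lies in the closed disk bounded by $C_{i+1}$. Every vertex of $C_i-Z$
is at distance exactly $i$ from $v$ in $T-Z$, so the cycles meet only in $Z$.
Either $t$ of them avoid $Z$ and form a $0$-nest, or $t$ of them contain the
vertex of $Z$ and form a $1$-nest.
\end{proof}

\section{Redrawing a patch}\label{sec:redraw}

Let $G$ be a graph and $T$ a triangulation with the same vertex set. Wheels,
connected sets, patches and $N(A)$ always refer to $T$. A vertex $u$ is
{\em regular} if $W_u\subseteq G$ and every edge of $G$ at $u$ belongs to $T$.
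Given an edge $e$ of $G$ and a drawing $\gamma$ of $G-e$, we call $u$
{\em intact} if it is regular, $e\notin E(W_u)$, and no edge of $W_u$ is crossed
in $\gamma$. The edges at an intact vertex run to its rim without crossings, and
so they leave the vertex in the order of the rim. This gives the following.

\claim{$*$}{The edges at an intact vertex have the same cyclic order in $\gamma$
as in $T$, up to reversal.}

\begin{lemma}\label{lem:redraw}
Let $e=vw$ be an edge of $G$, and let $\gamma$ be a drawing of $G-e$ with $c$
crossings. Let $A$ be a connected set of regular vertices with $v\in A$, let $H$
be its patch, and let $X$ be the set of vertices in $N(A)$ that are not intact.
Suppose that either
\begin{itemize}
\item[\rm(a)] $|X|\le1$, or
\item[\rm(b)] $H$ has exactly one hole, $X$ consists of two vertices $x,y$ on its
boundary, $xy\notin E(H)$, and $w=x$.
\end{itemize}
Then $\kr(G)\le c$.
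\end{lemma}

\begin{proof}
Since the vertices of $A$ are regular, $H$ is a subgraph of $G$ and contains
every edge of $G$ with an end in $A$, including $e$. We shall draw $H$ as in $T$
and fill its holes with pieces of $\gamma$.

\claim{1}{In $H-e$, the set $A$ induces a connected subgraph and every other
vertex has a neighbor in $A$.}

This is true in $H$. The two tips of $e$ are neighbors of $v$ and are not intact,
so they lie in $A\cup X$. Under either hypothesis at most one of them is in $X$.
Thus some tip $z$ is in $A$, and the path $vzw$ can replace $e$. Hence (1) holds.
\medskip

Let $D$ be a hole, bounded by a cycle $C$. No edge of $H$ has both ends in $X$,
so every edge of $C$ has an intact end. Therefore $C$ avoids $e$ and is uncrossed
in $\gamma$. By (1), $\gamma$ draws all of $V(H)-V(C)$ on one side of
$\gamma(C)$. Let $D'$ be the open disk on the other side.

\claim{2}{An edge at a vertex $u\in V(C)-X$ lies in $D$ in $T$ if and only if it
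lies in $D'$ in $\gamma$.}

The two edges of $C$ at $u$ divide the other edges at $u$ into two intervals of
the cyclic order (one possibly empty), one for each side of $C$. By $(*)$ the
intervals are the same in $T$ and in $\gamma$. One of them includes an edge from
$u$ to $A$, so it lies outside $D$ in $T$ and outside $D'$ in $\gamma$. The other
then lies in $D$ and in $D'$, respectively. Hence (2) holds.
\medskip

The disk $D'$ contains no vertex of $H$. An edge of $H-e$ drawn in $D'$ would
therefore have both ends on $C$, one of them outside $X$. By (2) it would lie in
the face $D$ of $H$, which is impossible. So $D'$ is a component of the
complement of $\gamma(H-e)$. Distinct holes have distinct boundary cycles, and
hence the disks $D'$ are pairwise disjoint.

Let $G_0$ consist of $H$ and everything that $\gamma$ draws in the disks $D'$.
Draw $H$ as in $T$. For each hole $D$, copy the contents of $D'$ into $D$ by a
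homeomorphism of the closed disks that matches the two drawings of their boundary
cycle. This yields a drawing $\delta$ of $G_0$ with $c_0$ crossings, where $c_0$
is the number of crossings of $\gamma$ in the disks $D'$.

Let $B$ consist of the edges of $G$ not in $G_0$, together with their ends. Apart
from isolated vertices, $G=G_0\cup B$. No edge of $B$ has an end in $A$ or in a
disk $D'$. Nor has it an end $u\in N(A)-X$: an edge of $G$ at $u$ belongs to $T$,
and if it is not in $H$, then it lies in a hole and so belongs to $G_0$ by (2).
Consequently
\[
V(G_0)\cap V(B)\subseteq X .
\]
Let $c_1$ count the crossings of $\gamma$ between two edges of $B$, and $c_2$
those between an edge of $B$ and an edge of $H-e$. Then $c_0+c_1+c_2\le c$.

In case (a), insert a small copy of $\gamma(B)$ into a face of $\delta$, attached
at the common vertex if there is one. This shows that $\kr(G)\le c_0+c_1$.

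In case (b), let $D$ be the only hole and $C$ its boundary. Apply (M) to $H$,
drawn by $\delta$ in the complement of $D$. We obtain $\lambda\ge1$ edge-disjoint
paths, which we may take to meet $C$ only at their ends, and an arc $\alpha$ from
$x$ to $y$ that crosses $\delta(G_0)$ exactly $\lambda$ times. Thicken $\alpha$
to a narrow closed disk $\Omega$ with $x$ and $y$ on its boundary. It meets
$\delta(G_0)$ only in $x$, $y$ and $\lambda$ disjoint pieces of edges, each
separating $x$ from $y$ in $\Omega$.

The $\lambda$ paths avoid $x$, and hence $e$. So $\gamma$ draws them, as well as
$B$, in the closed disk $\Omega'$ complementary to $D'$. They contain no vertex
of $B$, and one of them crosses $B$ at most $c_2/\lambda$ times. Its image
contains an arc $\beta$ that separates $x$ from $y$ in $\Omega'$. Take $\lambda$
disjoint copies of $\beta$ running closely alongside it. Map $\Omega'$
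homeomorphically onto $\Omega$, sending $x$ to $x$, $y$ to $y$, and these copies
to the $\lambda$ pieces of edges. The image of $\gamma(B)$ crosses $\delta(G_0)$
at most $\lambda\cdot c_2/\lambda=c_2$ times. Thus
$\kr(G)\le c_0+c_1+c_2\le c$.
\end{proof}

Theorem~\ref{thm:main} is the case $r=0$ of our last result.

\begin{theorem}\label{thm:main2}
Let $k\ge1$ and $r\ge0$ be integers, and put $d=8k$, $m=6k+2r$ and
$p=(m+2)(2d+1)$. If a $k$-crossing-critical graph $G$ has $n$ vertices and
average degree at least $6-r/n$, then $n\le m(mp^d)^d$.
\end{theorem}

\begin{proof}
Suppose that $n$ is larger. Delete an edge of $G$, draw the rest with fewer than
$k$ crossings, and delete one edge from each crossing. Extend the resulting
planar graph to a triangulation $T$ on $V(G)$. We have deleted at most $k$ edges.
Since $|E(G)|\ge3n-r/2$, we have added at most $k+r/2$. A vertex that is not
regular is an end of a deleted edge, or an end or a tip of an added edge. So the
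set $S$ of these vertices has size at most $2k+4(k+r/2)=m$.

For each $e\in E(G)$ fix a drawing $\gamma_e$ of $G-e$ with fewer than $k$
crossings. At most $2k-1$ edges are equal to $e$ or crossed in $\gamma_e$, and
each lies in at most four wheels. Therefore

\claim{1}{fewer than $d$ regular vertices fail to be intact in $\gamma_e$.}

We apply Lemma~\ref{lem:search} to $T$ and $S$. For each outcome we find $e$ and
$A$ such that Lemma~\ref{lem:redraw} applies to $\gamma_e$. This gives
$\kr(G)<k$, a contradiction.

Suppose first that (i) holds, with $Z$ and $v$ as stated there. Then $v\notin S$.
Let $e$ be any edge at $v$, so that $v$ is not intact in $\gamma_e$. Let $A$ be
the set of vertices that can be reached from $v$ by a path in $T-Z$ with no
intact vertex. If $A$ met $S$, then a shortest such path to $S$ would have length
less than $d$ by (1), contrary to (i). So all vertices of $A$ are regular. Every
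vertex of $N(A)-Z$ is intact by the definition of $A$, and so hypothesis (a)
holds.

Suppose now that (ii) holds, with paths from $x$ to $y$. Divide the paths, in
their cyclic order, into $m+2$ groups of $2d+1$ consecutive paths. The first and
last path of each group bound a closed disk containing that group, and these
disks meet only in $x$ and $y$. Hence one of them, $\Delta$, contains neither a
vertex of $S-\{x,y\}$ nor an edge $xy$ of $T$. Let $P_{-d},\ldots,P_d$ be its
paths in order. Each has internal vertices, and they are all regular.

Let $e=vx$ be the edge of $P_0$ at $x$. It belongs to $G$ because $v$ is regular.
By (1) there are $i<0<j$ such that all internal vertices of $P_i$ and $P_j$ are
intact in $\gamma_e$. Let $A$ be the vertex set of the component of
$T-V(P_i\cup P_j)$ containing $v$. Then $A$ lies in the interior of $\Delta$, so
its vertices are regular and its patch has no edge $xy$. Every vertex of
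$N(A)-\{x,y\}$ is intact. Thus either hypothesis (a) holds, or $X=\{x,y\}$ and
hypothesis (b) holds by Lemma~\ref{lem:hole}.
\end{proof}

\end{document}
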